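\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\overline\Omega}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}

\begin{document}

\title[Convergence to asymptotic solutions]{A short proof of convergence to asymptotic solutions for convex Hamilton-Jacobi equations with Neumann type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B40; Secondary 35F31, 35D40, 49L25}

\keywords{Long-time behavior, Hamilton-Jacobi equations, oblique boundary condition, comparison principle, Perron's method}

\begin{abstract}
We give a short proof of Ishii's theorem that the solution $u$ of a convex and coercive Hamilton-Jacobi equation with an oblique boundary condition converges to an asymptotic solution as $t\to\infty$. The hypotheses are the original ones. We show that an explicit perturbation of the time-dilated function $u(x,(1\mp\delta)t)$ is a subsolution, and we compare it with $u$. Apart from elementary properties of viscosity solutions, the only tool is the comparison principle.
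\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded, connected open subset of $\R^n$. This note concerns the behavior, as $t\to\infty$, of the solution $u$ of
\begin{align}
u_t+H(x,Du)&=0 &&\text{in }\Omega\times(0,\infty),\label{eq:pde}\\
D_\gamma u&=g(x) &&\text{on }\pl\Omega\times(0,\infty),\label{eq:bc}\\
u(\cdot,0)&=u_0 &&\text{on }\cO.\label{eq:ic}
\end{align}
Here $D_\gamma u=\gamma(x)\cdot Du$, and the data are $H\in C(\cO\times\R^n)$, $\gamma\in C(\pl\Omega,\R^n)$, $g\in C(\pl\Omega)$ and $u_0\in C(\cO)$. The following hypotheses are in force throughout.
\begin{description}
\item[(A1)] $H(x,\cdot)$ is convex for every $x\in\cO$.
\item[(A2)] $H(x,p)\to\infty$ as $|p|\to\infty$, for every $x\in\cO$.
\item[(A3)] $\Omega$ is of class $C^1$.
\item[(A4)] $\gamma\cdot\nu>0$ on $\pl\Omega$, where $\nu$ is the outer unit normal.
\end{description}
The limit in (A2) is automatically uniform in $x$. Indeed, each point of $\cO$ has a neighborhood on which, for some $R>0$, we have $H(x,p)\ge H(x,0)+1$ when $|p|=R$. By convexity, $H(x,p)\ge H(x,0)+|p|/R$ there when $|p|\ge R$.

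Solutions are understood in the viscosity sense \cite{CIL}. Put $J=[0,\infty)$. An upper semicontinuous function $v:\cO\times J\to\R$ is a subsolution of \eqref{eq:pde}, \eqref{eq:bc} if, whenever $\chi$ is $C^1$ and $v-\chi$ has a local maximum at $(x,t)\in\cO\times(0,\infty)$, we have at that point
\[
\chi_t+H(x,D\chi)\le0,\qquad\text{or else}\qquad x\in\pl\Omega\ \text{ and }\ D_\gamma\chi\le g(x).
\]
Supersolutions are defined symmetrically. We use freely two elementary facts: solutions are stable under locally uniform convergence, and a continuous subsolution of $|Dv|\le R$ is Lipschitz continuous.

The statement of the convergence theorem rests on two standard results, which originate with Lions \cite{L}.

\begin{thm}\label{thm:wp}
{\rm(i)} If $v_1$ is an upper semicontinuous subsolution and $v_2$ a lower semicontinuous supersolution of \eqref{eq:pde}, \eqref{eq:bc}, and $v_1(\cdot,0)\le v_2(\cdot,0)$ on $\cO$, then $v_1\le v_2$ on $\cO\times J$.

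{\rm(ii)} Problem \eqref{eq:pde}--\eqref{eq:ic} has exactly one solution $u\in C(\cO\times J)$.
\end{thm}

\begin{prop}\label{prop:erg}
There is exactly one number $c$, the critical value, for which
\begin{equation}\label{eq:erg}
H(x,Dw)=c\ \text{ in }\Omega,\qquad D_\gamma w=g\ \text{ on }\pl\Omega
\end{equation}
admits a solution $w\in\Lip(\cO)$.
\end{prop}

In this form they are \cite[Theorems 1.1--1.3]{BIM1} with $B(x,p)=\gamma(x)\cdot p-g(x)$; see also \cite{I2}. The local Lipschitz continuity of $H$ in $p$ required in \cite{BIM1} follows from (A1).

Convergence can fail under (A1)--(A4) alone, and one adds a weak, one-sided form of strict convexity at the level $c$. Let $\pl_pH(x,p)$ denote the subdifferential of $H(x,\cdot)$ at $p$, and let $r_\pm=\max\{\pm r,0\}$.
\begin{description}
\item[(A5)$_\pm$] There is a continuous nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$ and $\omega(r)>0$ for $r>0$, such that
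\[
H(x,p+p')\ge c+\xi\cdot p'+\omega\big((\xi\cdot p')_\pm\big)
\]
whenever $x\in\cO$, $H(x,p)=c$, $\xi\in\pl_pH(x,p)$ and $p'\in\R^n$.
\end{description}
This is the hypothesis of \cite{I3}, as restated in \cite[(A7)$_\pm$]{BIM1}; Section 4 comments on its printed form in \cite{I3}. Our purpose is to give a new proof of \cite[Theorem 1.3]{I3}, which reads as follows.

\begin{thm}[Ishii]\label{thm:main}
Assume {\rm(A1)--(A4)} and one of {\rm(A5)$_+$}, {\rm(A5)$_-$}. Let $u$ be the solution of \eqref{eq:pde}--\eqref{eq:ic}. Then, as $t\to\infty$, the function $u(\cdot,t)+ct$ converges uniformly on $\cO$ to a solution $w\in\Lip(\cO)$ of \eqref{eq:erg}.
\end{thm}

General convergence theorems of this kind begin with Namah and Roquejoffre \cite{NR} and Fathi \cite{F}. Theorem \ref{thm:main} has been proved in two ways. The dynamical proof \cite{I3}, developed further in \cite{BIM1,I4}, follows \cite{DS,II}. It needs a control formula for $u$ based on the Skorokhod problem, the existence of calibrated trajectories, and a chain rule for subsolutions along curves that touch $\pl\Omega$. The chain rule takes up most of \cite{I3}. The PDE proof \cite{BM,BIM1} follows Barles and Souganidis \cite{BS} and also covers certain nonconvex Hamiltonians. It defines an auxiliary function as an extremum over a second time variable, derives a variational inequality for it by tripling the space variable with test functions adapted to the boundary, and then studies that inequality for large $t$. Barles, Ishii and Mitake \cite{BIM2} simplified the auxiliary function in the periodic setting, keeping the tripling and the variational inequality. Their work is the closest to ours. A third approach, the adjoint method of \cite{CGMT}, treats smooth, uniformly convex Hamiltonians on the torus.

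From now on we subtract $c$ from $H$ and add $ct$ to $u$, so that $c=0$. Upper signs refer to (A5)$_+$ and lower signs to (A5)$_-$. Our proof consists in checking that, for $0<\delta\ll\ep<1$, the function
\begin{equation}\label{eq:W}
W(x,t)=(1-\ep)\,u\big(x,(1\mp\delta)t\big)+\ep\psi(x)-2\ep\delta t
\end{equation}
is a subsolution of the original problem \eqref{eq:pde}, \eqref{eq:bc}. Here $\psi$ is a $C^1$ approximate subsolution of \eqref{eq:erg}, so the check is a pointwise inequality for $H$. Comparing $W$ with $u$, and taking $\delta$ of order $1/t$, shows that $u$ is asymptotically monotone in time. The function $\psi$ also comes from the comparison principle. Both earlier proofs rely on that principle too, and we need none of their further machinery. The two cases of (A5) are handled together.

Several ingredients are borrowed. The combination of $u$ with a stationary subsolution, and the passage from asymptotic monotonicity to convergence, come from \cite{BS,BIM2}, and Lemma \ref{lem:H} is a relative of the conditions (A6)$_\pm$ of \cite{BIM2}. A change of speed by a factor $1\pm\delta$ is applied to extremal curves in \cite{DS,II,I3}. Comparing a solution with its own time dilation is a classical device for homogeneous equations \cite{BC}. Smooth approximate subsolutions are known to exist, by regularization near the boundary (see \cite{I4}), and the description of a value function as a supremum of smooth subsolutions is familiar in control theory \cite{FV}. We obtain them by Perron's method \cite{I1}, run in a restricted class of subsolutions as in \cite{BaS}. What we believe to be new is the subsolution \eqref{eq:W}, and the resulting reduction of Theorem \ref{thm:main} to the comparison principle.

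Section 2 constructs $\psi$, and Section 3 proves Theorem \ref{thm:main}. Section 4 is a remark on (A5)$_\pm$ and is not needed for the proof.

\section{Existence of classical approximate subsolutions}

We first make the usual reduction to regular initial data. A function on a closed set is called $C^1$ if it extends locally to a $C^1$ function, and $\|\cdot\|$ is the supremum norm on $\cO$. By Theorem \ref{thm:wp}(i), for any two solutions $v_1,v_2$ of \eqref{eq:pde}, \eqref{eq:bc},
\begin{equation}\label{eq:contr}
t\mapsto\|v_1(\cdot,t)-v_2(\cdot,t)\|\ \text{ is nonincreasing on }J.
\end{equation}
The solutions of \eqref{eq:erg} are precisely the time-independent solutions of \eqref{eq:pde}, \eqref{eq:bc}. Hence $u$ is bounded. Moreover, if $u(\cdot,t)$ converges uniformly, then its limit solves \eqref{eq:erg} by stability and is Lipschitz continuous by coercivity. By \eqref{eq:contr}, the set of $u_0$ for which $u(\cdot,t)$ converges uniformly is closed in $C(\cO)$. It therefore suffices to treat a dense set of initial data, and in Sections 2 and 3 we assume that
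\begin{equation}\label{eq:data}
u_0\in C^1(\cO)\qquad\text{and}\qquad D_\gamma u_0\le g\ \text{ on }\pl\Omega.
\end{equation}
To see that such data are dense, let $\rho$ be a $C^1$ defining function of $\Omega$, so that $\rho=0$ and $D_\gamma\rho>0$ on $\pl\Omega$. For any $f\in C^1(\cO)$, the functions $f-k^{-1}\arctan(k^2\rho)$ tend uniformly to $f$ as $k\to\infty$ and satisfy \eqref{eq:data} for large $k$.

Fix $M>0$ such that $H\ge-M$ everywhere and $H(x,Du_0)\le M$ on $\cO$. Then $u_0-Mt$ is a subsolution and $u_0+Mt$ is a supersolution, so $\|u(\cdot,h)-u_0\|\le Mh$ for $h\ge0$. By \eqref{eq:contr},
\begin{equation}\label{eq:lip}
\|u(\cdot,t+h)-u(\cdot,t)\|\le Mh\quad\text{for }t,h\ge0.
\end{equation}
Thus $H(x,Du)\le M$ in $\Omega\times(0,\infty)$ in the viscosity sense, and coercivity and (A3) give $u\in\Lip(\cO\times J)$. We set $C=1+\sup|u|$.

\begin{thm}\label{thm:psi}
For each $\delta>0$ there is $\psi\in C^1(\cO)$ such that
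\[
|\psi|\le C\ \text{ and }\ H(x,D\psi)\le\delta\ \text{ on }\cO,\qquad D_\gamma\psi\le g\ \text{ on }\pl\Omega.
\]
\end{thm}

Let $\cF$ be the set of all $\phi\in C^1(\cO\times J)$ that satisfy $\phi(\cdot,0)\le u_0$ and, pointwise,
\begin{equation}\label{eq:class}
\phi_t+H(x,D\phi)\le0\ \text{ on }\cO\times J,\qquad D_\gamma\phi\le g\ \text{ on }\pl\Omega\times J.
\end{equation}
Put $U=\sup_{\phi\in\cF}\phi$. The function $u_0-Mt$ belongs to $\cF$, and each member of $\cF$ lies below $u$ by comparison. So $U$ is lower semicontinuous and $u_0-Mt\le U\le u$.

We shall use a smoothed maximum. For $\kappa>0$ and $C^1$ functions $\phi,\chi$, set
\[
m_\kappa(\phi,\chi)=\phi+\beta(\chi-\phi),\qquad\text{where }\ \beta(r)=\sqrt{(r_+)^2+\kappa^2}-\kappa.
\]
This is a $C^1$ function, and
\begin{equation}\label{eq:max}
\max\{\phi,\chi-\kappa\}\le m_\kappa(\phi,\chi)\le\max\{\phi,\chi\}.
\end{equation}
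Since $0\le\beta'\le1$, its gradient in $(x,t)$ is at each point a convex combination of the gradients of $\phi$ and $\chi$. By (A1), it satisfies \eqref{eq:class} wherever both $\phi$ and $\chi$ do. In particular, $\cF$ is closed under $m_\kappa$.

\begin{lem}\label{lem:perron}
{\rm(i)} If $K\subset\cO\times J$ is compact, $f\in C(K)$ and $f<U$ on $K$, then some $\phi\in\cF$ satisfies $f<\phi$ on $K$.

{\rm(ii)} $U=u$ on $\cO\times J$.
\end{lem}

\begin{proof}
(i) By compactness, there are finitely many members of $\cF$ whose maximum exceeds $f$ on $K$. Combine them one after another by $m_\kappa$. By \eqref{eq:max}, the result still exceeds $f$ on $K$ if $\kappa$ is small.

(ii) We have $U\le u$ and $U(\cdot,0)=u_0$, so by Theorem \ref{thm:wp}(i) it suffices to show that $U$ is a supersolution. Suppose it is not. Then there are a $C^1$ function $\chi$ and a point $z=(y,\tau)\in\cO\times(0,\infty)$ such that $U-\chi$ has a strict local minimum, equal to $0$, at $z$, while
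\[
\chi_t(z)+H(y,D\chi(z))<0,\qquad\text{and}\qquad D_\gamma\chi(z)<g(y)\ \text{ if }y\in\pl\Omega.
\]
Let $N$ and $K$ be the intersections of $\cO\times J$ with the closed ball and with the sphere of center $z$ and radius $r$. Choose $r\in(0,\tau)$ so small that $\chi$ satisfies \eqref{eq:class} at the points of $N$ and $\chi<U$ on $K$. By (i), there are $\phi\in\cF$ and $\kappa>0$ with $\chi+2\kappa<\phi$ on $K$. Define
\[
\tilde\phi=m_\kappa(\phi,\chi+2\kappa)\ \text{ on }N,\qquad\tilde\phi=\phi\ \text{ elsewhere}.
\]
By \eqref{eq:max}, the two expressions agree near $K$. Hence $\tilde\phi\in\cF$. But \eqref{eq:max} also gives $\tilde\phi(z)\ge\chi(z)+\kappa>U(z)$, which contradicts the definition of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
Let $T=2C/\delta$. Lemma \ref{lem:perron} provides $\phi\in\cF$ with $u-1<\phi\le u$, and hence $|\phi|\le C$, on $\cO\times[0,T]$. Put
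\[
\psi(x)=\frac1T\int_0^T\phi(x,t)\,dt.
\]
Then $\psi\in C^1(\cO)$, $|\psi|\le C$, and $D_\gamma\psi\le g$ on $\pl\Omega$. By Jensen's inequality and \eqref{eq:class},
\[
H(x,D\psi(x))\le\frac1T\int_0^TH(x,D\phi(x,t))\,dt\le\frac{\phi(x,0)-\phi(x,T)}{T}\le\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Hypothesis (A5)$_\pm$ enters only through the next lemma.

\begin{lem}\label{lem:H}
For each $\ep\in(0,1)$ there is $\delta_\ep\in(0,1)$ with the following property. If $0<\delta\le\delta_\ep$, $x\in\cO$, $|a|\le M$, $H(x,p)\le a$ and $H(x,q)\le\delta$, then
\[
H\big(x,(1-\ep)p+\ep q\big)\le(1-\ep)(1\mp\delta)a+2\ep\delta.
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\delta_j,x_j,a_j,p_j,q_j)$ with $\delta_j\to0$. By coercivity, we may assume that $(x_j,a_j,p_j,q_j)$ converges to some $(x,a,p,q)$. Using (A1) for the second inequality, we have
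\[
(1-\ep)(1\mp\delta_j)a_j+2\ep\delta_j<H\big(x_j,(1-\ep)p_j+\ep q_j\big)\le(1-\ep)a_j+\ep\delta_j.
\]
Comparing the two ends gives $\pm(1-\ep)a_j>\ep$. In the limit, therefore,
\[
\pm a>0,\quad H(x,p)\le a,\quad H(x,q)\le0,\quad H\big(x,(1-\ep)p+\ep q\big)=(1-\ep)a.
\]
Let $\ell$ be an affine function that lies below $H(x,\cdot)$ and touches it at $(1-\ep)p+\ep q$, and let $\xi$ be its gradient. Then
\[
(1-\ep)\ell(p)+\ep\ell(q)=(1-\ep)a,\quad\ell(p)\le H(x,p)\le a,\quad\ell(q)\le H(x,q)\le0.
\]
The equality forces the four inequalities to be equalities. Consequently
\begin{equation}\label{eq:flat}
H(x,q)=0,\qquad\xi\in\pl_pH(x,q),\qquad H(x,p)=\xi\cdot(p-q)=a.
\end{equation}
Now (A5)$_\pm$, applied at $(x,q)$ with $p'=p-q$, yields $a\ge a+\omega(|a|)>a$, a contradiction.
\end{proof}

\begin{prop}\label{prop:dil}
If $0<\ep<1$ and $0<\delta\le\delta_\ep$, then
\begin{equation}\label{eq:dil}
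u\big(x,(1\mp\delta)t\big)\le u(x,t)+\ep(4C+2\delta t)\quad\text{for }(x,t)\in\cO\times J.
\end{equation}
\end{prop}

\begin{proof}
Take $\psi$ from Theorem \ref{thm:psi} and define $W$ by \eqref{eq:W}. We claim that $W$ is a subsolution of \eqref{eq:pde}, \eqref{eq:bc}. Let $\chi$ be $C^1$ and let $W-\chi$ have a local maximum at $(x,t)$, with $t>0$. Since $\psi$ is $C^1$, the relation
\[
\chi(y,s)=(1-\ep)\,\tilde\chi\big(y,(1\mp\delta)s\big)+\ep\psi(y)-2\ep\delta s
\]
defines a $C^1$ function $\tilde\chi$, and $u-\tilde\chi$ has a local maximum at $(x,(1\mp\delta)t)$. Let $p$ and $a$ be the values of $D\tilde\chi$ and $-\tilde\chi_t$ at that point, and let $q=D\psi(x)$. Then $|a|\le M$ by \eqref{eq:lip}, $H(x,q)\le\delta$, and
\[
D\chi(x,t)=(1-\ep)p+\ep q,\qquad\chi_t(x,t)=-(1-\ep)(1\mp\delta)a-2\ep\delta.
\]
Because $u$ is a subsolution, either $H(x,p)\le a$, or $x\in\pl\Omega$ and $\gamma(x)\cdot p\le g(x)$. In the first case, Lemma \ref{lem:H} says that $\chi_t+H(x,D\chi)\le0$ at $(x,t)$. In the second, $D_\gamma\chi(x,t)\le g(x)$, since also $\gamma(x)\cdot q\le g(x)$. This proves the claim.

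As $|u|\le C$ and $|\psi|\le C$, we have $W(\cdot,0)\le u_0+2C\ep$. The same bounds and Theorem \ref{thm:wp}(i) now give
\[
u\big(x,(1\mp\delta)t\big)-2C\ep-2\ep\delta t\le W(x,t)\le u(x,t)+2C\ep.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s>0$ and $0<\ep<1$. Taking $\delta=s/t$ in \eqref{eq:dil}, we obtain
\begin{equation}\label{eq:mono}
u(x,t\mp s)\le u(x,t)+\ep(4C+2s)\quad\text{for }x\in\cO,\ t\ge s/\delta_\ep.
\end{equation}
Since $u$ is bounded and Lipschitz continuous, there is a sequence $t_j\to\infty$ such that $u(x,t_j+t)$ converges, locally uniformly on $\cO\times\R$, to a bounded Lipschitz function $\bar u(x,t)$. As $\ep$ is arbitrary in \eqref{eq:mono}, we have $\bar u(x,t\mp s)\le\bar u(x,t)$ for all $t\in\R$ and $s>0$. Thus $\bar u$ is monotone in $t$, and $\bar u(\cdot,t)$ converges uniformly, as $t\to\infty$, to some $w\in\Lip(\cO)$. By stability, $\bar u$ and then $w$ are solutions of \eqref{eq:pde}, \eqref{eq:bc}. So $w$ solves \eqref{eq:erg}.

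By \eqref{eq:contr}, $\|u(\cdot,t)-w\|$ has a limit $d$ as $t\to\infty$. For each fixed $t$,
\[
d=\lim_{j\to\infty}\|u(\cdot,t_j+t)-w\|=\|\bar u(\cdot,t)-w\|.
\]
Letting $t\to\infty$ gives $d=0$. This proves the theorem for data satisfying \eqref{eq:data}, and hence, by the reduction in Section 2, for every $u_0\in C(\cO)$.
\end{proof}

\section{Remark on the hypothesis (A5)$_\pm$}

In the arXiv version of \cite{I3}, condition (A5)$_\pm$ is printed with $\xi\cdot(p+p')$ in place of $c+\xi\cdot p'$, with the symbol $D_2^+H$ for the subdifferential, and with $r_-=\min\{r,0\}$. We regard these as misprints and have followed \cite{BIM1}. For instance, the printed inequality is not preserved when a constant is added to $H$, and $\omega$ is not defined at negative numbers.

No generality is lost by this reading. Let $c=0$ and let $L(x,\xi)=\sup_p\{\xi\cdot p-H(x,p)\}$. The proof in \cite{I3} uses (A5)$_\pm$ only through inequality (3.3) of that paper, namely
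\begin{equation}\label{eq:L}
L\big(x,(1\pm\delta)\xi\big)\le(1\pm\delta)L(x,\xi)+\delta\,\omega_1(\delta)
\end{equation}
for small $\delta>0$, whenever $\xi\in\pl_pH(x,q)$ and $H(x,q)=0$. Here $\omega_1(\delta)\to0$ as $\delta\to0$. Our proof works equally well if \eqref{eq:L} is assumed instead of (A5)$_\pm$. Indeed, we used (A5)$_\pm$ only to exclude \eqref{eq:flat} when $\pm a>0$. If \eqref{eq:flat} holds, then $L(x,\xi)=\xi\cdot q$, and so
\[
L\big(x,(1\pm\delta)\xi\big)\ge(1\pm\delta)\,\xi\cdot p-a=(1\pm\delta)L(x,\xi)\pm\delta a.
\]
With \eqref{eq:L}, this gives $\pm a\le\omega_1(\delta)$ for all small $\delta>0$, and hence $\pm a\le0$.

\end{document}
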